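\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A calculus proof for the measure of sum-level sets]
{A calculus proof of the asymptotic law for the Lebesgue measure of
sum-level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of
Kesseb\"ohmer and Stratmann that the $n$-th sum-level set for regular
continued fractions has Lebesgue measure asymptotic to $1/\log_2 n$.
By induction, we enclose the density of an iterate of the Farey map
between two explicit functions, and the theorem follows on integrating
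these. No ergodic, renewal or Tauberian theorem is needed. The paper
ends by showing that a few more lines give Heersink's error term, with
explicit constants and for Borel sets in place of intervals.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

In this paper we study how likely it is that a given integer occurs as a
partial sum of the digits of a regular continued fraction
\[
[a_1,a_2,\ldots]:=\cfrac{1}{a_1+\cfrac{1}{a_2+\ldots}}\,,\qquad a_i\in\N.
\]
That is, we ask for the Lebesgue measure $\lambda$ of the sum-level sets
\[
\C_n:=\{[a_1,a_2,\ldots]: a_1+\cdots+a_k=n\mbox{ for some }k\in\N\},
\qquad n\in\N.
\]
Fiala and Kleban \cite{FK} showed that $\liminf_n\lambda(\C_n)=0$ and
conjectured that $\lambda(\C_n)$ tends to zero. Kesseb\"ohmer and
Stratmann confirmed this and found the exact rate
\cite[Theorem 1.3]{KS}. Our aim is a simple proof of their result.
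As usual, $b_n\sim d_n$ means that $b_n/d_n\to1$.

\begin{thm}[Kesseb\"ohmer--Stratmann]\label{main}
\[
\lambda(\C_n)\sim\frac{1}{\log_2 n}.
\]
\end{thm}

Since $\sum_{k=2}^n1/\log k\sim n/\log n$, this contains the other two
theorems of \cite{KS}, namely that $\lambda(\C_n)\to0$ and that
$\sum_{k=1}^n\lambda(\C_k)\sim n/\log_2n$.

The proofs in \cite{KS} and \cite{KS2} apply infinite ergodic theory to
the Farey map
\[
T(x):=\begin{cases}x/(1-x)&\mbox{for }x\in[0,1/2],\\
(1-x)/x&\mbox{for }x\in(1/2,1],\end{cases}
\]
and its invariant measure $\mathrm{d}\mu:=\mathrm{d}x/x$. They rest on
Thaler's results on uniform sets, on the relation between return
sequences and wandering rates \cite[Section 3.8]{A}, and on the work of
Kesseb\"ohmer and Slassi \cite{KSl} on uniformly returning sets. The most
elementary earlier proof known to us is due to Heersink \cite{H}. It
estimates a Laplace transform by means of the return time identity
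\cite[Lemma 3.8.4]{A}, and then applies a Tauberian theorem. All these
proofs first find the asymptotics of a sum over $n$ and then use
monotonicity to recover its terms. (For a general spectral approach to
asymptotics of this kind, see \cite{MT}.)

We keep the elementary starting point of these papers, and reprove it in
Section~\ref{farey}. The distribution of $T^{n-1}$ under $\lambda$ has a
density $f_n(x)/x$ with $f_n$ non-decreasing, and this reduces the
problem to finding the size of $c_n:=f_n(1)$. All the theory just
mentioned is then replaced by the inequalities
\[
\frac{n\,c_n}{1+nx}\le\frac{f_n(x)}{x}\le
\min\Big\{n,\frac{c_n}{x}\Big\},
\]
which we obtain in Section~\ref{proof} by a direct induction. The middle
term has integral $1$, and this forces $c_n\sim1/\log n$.

With a little more care, the same argument gives our second theorem.

\begin{thm}\label{effective}
For all $n\ge2$, $\alpha\in(0,1)$ and Borel sets $A\subset[\alpha,1]$,
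we have
\[
\Big(1-\frac{3}{\log n}-\frac{1}{n\alpha}\Big)\frac{\mu(A)}{\log n}
\le\lambda\big(T^{-(n-1)}(A)\big)\le\frac{\mu(A)}{\log n}.
\]
In particular, $\lambda(\C_n)=1/\log_2n+O\big((\log n)^{-2}\big)$.
\end{thm}

For a fixed interval $A$, and with an unspecified constant depending on
$A$, this estimate is the main result of \cite{H}, where it is derived
from Freud's effective Tauberian theorem. The references below serve only
to give credit; none of them is used in a proof.

\section{Sum-level sets and the Farey system}\label{farey}

\subsection{$\C_n$ in terms of the Farey map}
We disregard the rationals, which form a null set. The map $T$ sends
$[a_1,a_2,\ldots]$ to $[a_1-1,a_2,\ldots]$ if $a_1>1$, and to
$[a_2,a_3,\ldots]$ if $a_1=1$. In both cases, for $n\in\N$, the number
$n+1$ is a partial digit sum of $x$ exactly when $n$ is a partial digit
sum of $T(x)$. Since $\C_1=[1/2,1]$, we obtain, as in
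\cite[Lemma 2.1]{KS},
\[
\C_n=T^{-(n-1)}([1/2,1]).
\]
Throughout, for $x\in[0,1]$ we write
\[
t=t(x):=\frac{x}{1+x}.
\]
The preimages of $x$ under $T$ are then $t\in[0,1/2]$ and
$1-t\in[1/2,1]$. Define functions $f_n$ on $[0,1]$ by
\begin{equation}\label{rec}
f_1(x):=x,\qquad f_{n+1}(x):=(1-t)\,f_n(t)+t\,f_n(1-t).
\end{equation}
These are the iterates of $f_1$ under the transfer operator of $T$ with
respect to $\mu$. They are smooth on $[0,1]$ and positive on $(0,1]$.

\begin{lem}\label{density}
For all $n\in\N$ and Borel sets $A\subset[0,1]$, we have
\[
\lambda\big(T^{-(n-1)}(A)\big)=\int_A\frac{f_n(x)}{x}\dd x.
\]
\end{lem}

\begin{proof}
The case $n=1$ is clear. Assume the formula for $n$, and apply it to
$T^{-1}(A)$. Since $\mathrm{d}t=t(1-t)\dd x/x$, this gives
\[
\lambda\big(T^{-n}(A)\big)
=\int_{t(A)}\Big(\frac{f_n(t)}{t}+\frac{f_n(1-t)}{1-t}\Big)\dd t
=\int_A\frac{f_{n+1}(x)}{x}\dd x.\qedhere
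\]
\end{proof}

\subsection{Monotonicity for the Farey system}
The next lemma is due to Kesseb\"ohmer and Slassi
\cite[Lemma 3.2]{KSl}; see Thaler \cite{T} for related arguments for
other interval maps. The symmetry of \eqref{rec} allows us to shorten its
proof.

\begin{lem}\label{concave}
Each $f_n$ is non-decreasing and concave.
\end{lem}

\begin{proof}
This holds for $f_1$. If it holds for $f_n$, then $g(s):=(1-s)f_n(s)$
satisfies $g''(s)=(1-s)f_n''(s)-2f_n'(s)\le0$ on $[0,1]$. Hence
$G(s):=g(s)+g(1-s)$ is concave and symmetric about $1/2$, and so it is
non-decreasing on $[0,1/2]$. As $t:[0,1]\to[0,1/2]$ is increasing and
concave, $f_{n+1}=G\circ t$ is non-decreasing and concave.
\end{proof}

Put $c_n:=f_n(1)$. Taking $x=1$ in \eqref{rec} gives $c_{n+1}=f_n(1/2)$.
Therefore, as was observed in the proof of \cite[Lemma 3.2]{KS},
\begin{equation}\label{flat}
c_{n+1}\le f_n(x)\le c_n,\quad\mbox{for all }x\in[1/2,1].
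\end{equation}
In particular, $1=c_1\ge c_2\ge\cdots>0$.

\section{Proof of Theorem \ref{main}}\label{proof}

The following lemma is the key step.

\begin{lem}\label{key}
For all $n\in\N$ and $x\in[0,1]$, we have
\[
c_n\,\frac{nx}{1+nx}\le f_n(x)\le nx.
\]
\end{lem}

\begin{proof}
For $n=1$ the claim reads $x/(1+x)\le x\le x$. Assume that it holds for
$n$. By \eqref{flat} we have $c_{n+1}\le f_n(1-t)\le1$ and
$c_{n+1}\le c_n$. Hence \eqref{rec} gives
$f_{n+1}(x)\le nt+t\le(n+1)x$, as well as
\[
f_{n+1}(x)\ge c_{n+1}\Big(\frac{(1-t)\,nt}{1+nt}+t\Big)
=c_{n+1}\,\frac{(n+1)t}{1+nt}
=c_{n+1}\,\frac{(n+1)x}{1+(n+1)x}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{density} with $A=[0,1]$ and the lower bound in Lemma \ref{key}
give
\begin{equation}\label{upper}
1=\int_0^1\frac{f_n(x)}{x}\dd x\ge c_n\int_0^1\frac{n}{1+nx}\dd x
=c_n\log(n+1).
\end{equation}
Now fix $\epsilon\in(0,1)$ and split the first integral at $\epsilon/n$.
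We have $f_n(x)\le nx$ by Lemma~\ref{key} and $f_n(x)\le c_n$ by
Lemma~\ref{concave}, so that
\[
1\le\int_0^{\epsilon/n}n\dd x+\int_{\epsilon/n}^1\frac{c_n}{x}\dd x
=\epsilon+c_n\log(n/\epsilon).
\]
Thus
\[
\frac{1-\epsilon}{\log(n/\epsilon)}\le c_n\le\frac{1}{\log(n+1)}.
\]
Since $\epsilon$ was arbitrary, $c_n\sim1/\log n$. Finally,
Lemma \ref{density} with $A=[1/2,1]$ and \eqref{flat} show that
\[
c_{n+1}\log2\le\lambda(\C_n)\le c_n\log2.
\]
Hence $\lambda(\C_n)\sim\log2/\log n$, as claimed.
\end{proof}

\begin{rem}
Let us explain where the lower bound in Lemma \ref{key} comes from. Read
\eqref{rec} as one step of a Markov chain which moves from $x$ to $t$
with probability $1-t$, and to $1-t$ with probability $t$. The
probability that the first $n$ moves are all of the first kind is
\[
\prod_{k=1}^n\frac{1+(k-1)x}{1+kx}=\frac{1}{1+nx}.
\]
So $nx/(1+nx)$ is the probability of at least one move of the second
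kind, and such a move lands in $[1/2,1]$, where \eqref{flat} applies.

In this light, \eqref{upper} is a relative of the classical device of
combining a last visit decomposition with monotonicity, which Dvoretzky
and Erd\H{o}s \cite{DE} used for planar random walks. A decomposition of
this type appears, up to constants, in the proof of
\cite[Lemma 3.1]{KS}. Also, Heersink \cite[Lemma 1]{H} iterates
\eqref{rec} at the points $1/j$ in order to bound the oscillation of
$f_1+\cdots+f_n$ on a fixed interval $[1/N,1]$. What makes a Tauberian
theorem unnecessary here is that Lemma~\ref{key} controls a single $f_n$
on all of $[0,1]$.
\end{rem}

\section{Proof of Theorem \ref{effective}}

\begin{proof}
We feed \eqref{upper} back into the upper bound of Lemma \ref{key}. Put
$c_0:=1$ and $s_n:=\sum_{k=1}^nc_{k-1}$. Then $f_n(x)\le s_nx$ on
$[0,1]$. Indeed, this is clear for $n=1$, and if it holds for $n$, then
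\eqref{rec} and \eqref{flat} give
$f_{n+1}(x)\le s_nt+c_nt\le s_{n+1}x$.

Let $n\ge2$. Using $c_{k-1}\le1$ for $k\le\sqrt n$, and
$c_{k-1}\le1/\log k\le2/\log n$ for $k>\sqrt n$, we find
\[
s_n\le\sqrt n+\frac{2n}{\log n}\le\frac{3n}{\log n}.
\]
Splitting the first integral in \eqref{upper} at $1/n$ gives
$1\le s_n/n+c_n\log n$. Together with \eqref{upper}, this shows that
\[
1-\frac{3}{\log n}\le c_n\log n\le1.
\]
By Lemmas \ref{key} and \ref{concave}, we have
$c_n-c_n/(nx)\le f_n(x)\le c_n$ for $x\in(0,1]$. Therefore
\[
1-\frac{3}{\log n}-\frac{1}{n\alpha}\le f_n(x)\log n\le1,
\quad\mbox{for all }x\in[\alpha,1].
\]
It remains to integrate over $A$ with respect to $\mu$ and to apply
Lemma \ref{density}. The statement about $\C_n$ is the case $A=[1/2,1]$.
\end{proof}

\end{document}
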